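# The Riesz transform on the Grigorchuk group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be the first Grigorchuk group and $\Delta$ the Laplacian of its standard Cayley graph. We prove that $\|\nabla f\|_p\simeq\|\Delta^{1/2}f\|_p$ for all $1<p<\infty$. This graph has neither the doubling property, nor a spectral gap, nor a pointwise gradient bound of Bakry–Émery type. The proof relies on a renormalization of the random walk and on a martingale adapted to the binary tree. As an application, the same estimates hold uniformly on all Schreier graphs of $G$.

Throughout, $X\lesssim Y$ stands for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. Constants may depend on the Lebesgue exponents and on data declared to be fixed, but never on the time, on the level of the tree or on the functions. The conjugate exponent of $p$ is $p'$.

## 1 Introduction and statement of the results

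Strichartz [St] asked on which spaces the Riesz transform $\nabla\Delta^{-1/2}$ is $L^p$-bounded. On graphs, Russ [Ru] obtained the range $1<p\le2$ from the doubling property and a Gaussian upper bound. Feneuil [F1] proved an $H^1$ estimate under doubling, without the Gaussian bound. The range $p\le 2$ is now understood. The conjecture of Coulhon and Duong [CD] was proved on all complete manifolds by Chen, Jiang, Li and Li [CJLL], and on graphs by Wang [Wa].

For $p>2$ the answer depends on the space. It is negative on Vicsek graphs [CCFR] and on other graphs with a slow diffusion [F2]. The main positive criteria require one of the following:

- doubling, a Poincaré inequality and a gradient estimate [ACDH, BR];
- a spectral gap [CCH];
- a pointwise bound on the gradient of the heat semigroup [Ba, CDLY].

Among Cayley graphs, they cover groups of polynomial growth [Al] and non-amenable groups. A group of intermediate growth satisfies none of these assumptions. To our knowledge, the Riesz transform was not known to be bounded on any such group for any $p>2$. We obtain the full range for the basic example, Grigorchuk's torsion group [Gr].

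### 1.1 The discrete setting

Let $X^j$ be the set of words of length $j$ in the letters $0,1$, that is, level $j$ of the binary tree. Tree automorphisms act on the right. The *section* $g_v$ of $g$ at $v$ is defined by $(vw)g=(vg)(wg_v)$, so that $(gh)_v=g_vh_{vg}$. We write $g=(g_0,g_1)$ when $g$ fixes the first level.

The group $G$ is generated by the automorphism $a$ that changes the first letter, and by
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$
Word length is denoted by $|g|$. The spaces $\ell^p(G)$ refer to the counting measure. With $s$ running over $\{a,b,c,d\}$, we set
$$Pf(x)=\frac14\sum_sf(xs),\qquad \Delta=I-P,\qquad \nabla f(x)=\Big(\frac18\sum_s|f(xs)-f(x)|^2\Big)^{1/2}.$$

We use the following standard facts [dlH, Chapter VIII].

- **(G1)** $a^2=1$, $V=\{1,b,c,d\}$ is a Klein group, and every element of $G$ has finite order.
- **(G2)** The action $(v,h)g=(vg,hg_v)$ of $G$ on $X^j\times G$ is transitive.
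- **(G3)** The normal closure $K$ of $(ab)^2$ has index 16, and $G/K=\langle b\rangle\times\langle a,d\rangle$ with $\langle a,d\rangle$ dihedral of order 8. The stabilizer $H$ of the first level contains $K$, and $H/K=\langle b,d,ada\rangle$. For $k\in K$, the automorphism $k^{[v]}$ acting as $k$ below $v$, and trivially elsewhere, belongs to $K$. For $v\in X^j$, these elements generate a normal subgroup $K_j\cong K^{X^j}$ of $G$, and $[K:K_1]=4$.
- **(G4)** $|g_0|,|g_1|\le(|g|+1)/2$ and $|g|\lesssim1+|g_0|+|g_1|$. On each level, $g$ has at most $2|g|$ nontrivial sections.

### 1.2 Main results

**Theorem 1.1.** *Let $1<p<\infty$. The Riesz transform $\nabla\Delta^{-1/2}$ is bounded on $\ell^p(G)$, and*
$$\|\nabla f\|_p\simeq\|\Delta^{1/2}f\|_p\qquad\forall f\in\ell^p(G).$$

**Corollary 1.2.** *The same equivalence holds, with constants depending only on $p$, for every measure-preserving action of $G$ on a $\sigma$-finite space. In particular, it holds uniformly on all Schreier graphs and finite quotients of $G$.*

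**Remark 1.3.** The new inequalities are $\lesssim$ for $p>2$ and $\gtrsim$ for $p<2$. The other two come from [Wa], whose vertex theorem implies that $\nabla\Delta^{-1/2}$ is $\ell^p$-bounded for $1<p\le2$ on every infinite connected regular graph. We do not treat other generating sets of $G$.

The idea is that the walk at time $4t$ looks like two independent walks at time $t$, one for each section. Iterating, the gradient of a function of frequency $2^{-j}$ becomes a sum of $2^j$ weakly dependent terms with random signs. Khintchine's inequality for this sum replaces the reverse Hölder inequality on balls.

Section 2 introduces a gauge in which the iteration loses no constant. Section 3 carries out the renormalization, and Section 4 constructs the martingale. Theorem 1.1 and Corollary 1.2 are proved in Section 5.

### 1.3 Comparison with other papers

- **Comparison with [CDLY].** That paper needs no doubling, but assumes $|\nabla e^{-t\Delta}f|^2\le Ce^{-t\Delta}|\nabla f|^2$. This fails on $G$. Indeed, it implies $t|\nabla e^{-t\Delta}f|^2\lesssim e^{-t\Delta}f^2$, so the entropy of the heat kernel has derivative $O(1/t)$. The return probability is then at least polynomial, which contradicts superpolynomial growth [VSC]. Our Proposition 5.1 is modelled on the maximal estimate of [CDLY]. The final good-$\lambda$ argument follows the scheme of [ACDH].

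- **Comparison with [Al].** Alexopoulos also proceeds by homogenization, toward a nilpotent Lie group. Here the homogenized space is $G\times G$, and the procedure is repeated indefinitely.

- **Comparison with [BG, BV, Ka].** These papers renormalize operators and random walks on self-similar groups through the law of one section. We need the joint law of all sections, in operator norm. The gauge used for this is the Kobayashi metric of a unit ball. The idea of tensorizing holomorphic families of contractions comes from Pisier [Pi]. Lemma 4.2 is a bound of Kesten–Stigum type [KS].

## 2 Preliminary results

### 2.1 Kernels on $G$

A *kernel* is a finitely supported function $\nu$ on $G$. It acts by $\nu f(x)=\sum_g\nu(g)f(xg)$, so composition is convolution. We identify $g$ with its Dirac mass and set $\nu^*(g)=\nu(g^{-1})$. Let $\mathcal I$ be the ideal of real kernels of total mass zero. A probability kernel is *balanced* if it gives mass $1/16$ to each coset of $K$. Define
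$$A=\frac{1+a}2,\qquad B=\frac{1+b+c+d}4,\qquad \partial=a-1,\qquad Q=BaB,\qquad L=B-Q=-B\partial B,$$
$$W=\tfrac12(Q^2+Q^3),\qqu J=B+Q+\tfrac12Q^2,\qquad T_0=B,\qquad T_t=W^t\quad(t=1,2,\dots).$$
Then $B-W=JL$, and on $\ell^2$ one has $0\le W\le I$ and $L\le2(B-W)$.

**Lemma 2.1.** *The kernel $W$ is balanced, and $\mathcal IB=\mathbb RG\,\partial B$. For $\theta\in\mathcal I$, one has $\theta B=\theta W+\theta JL$, and $\theta W$ is a linear combination of kernels $(1-k)g\partial B$ with $k\in K$, $g\in G$.*

*Proof.* By (G3), the image of $Q$ in $G/K$ is uniform on the complement of $H/K$. Hence $W$ is balanced. The ideal $\mathcal I$ is spanned by the $g(s-1)$ with $s$ a generator, and $(s-1)B=0$ for $s\in V$. This gives the second claim.

The kernel $\theta W=\theta WB$ has mass zero on each coset, so it is a combination of kernels $(1-k)gB$. Let $\bar k$ be the uniform probability on the finite group $\langle k\rangle$. Then $(1-k)gB=(1-k)(1-\bar k)gB$, and $(1-\bar k)gB\in\mathcal IB$. ∎

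Define a second product by
$$(\nu\odot\nu')(g)=4\,\nu(g_0)\,\nu'(g_1).$$
Iterating it along the tree gives $\big(\bigodot_{v\in X^j}\nu_v\big)(g)=4^{2^j-1}\prod_v\nu_v(g_v)$. The rule for sections yields
$$h\bigodot_v\nu_v=\bigodot_v\,(h_v\nu_{vh})\qquad(h\in G).\tag{2.1}$$
For $2\le p\le\infty$, set
$$\|\nu\|_{(p)}=16\max\big\{\|1_E\nu\|_{r\to r}:\ E\in G/K,\ r\in\{p,p'\}\big\},$$
where $1_E\nu$ is the restriction of the kernel to $E$.

**Lemma 2.2.** *This norm dominates the operator norms on $\ell^p$ and $\ell^{p'}$. It is invariant under translations and transposition, and is at most 1 on balanced kernels. It is submultiplicative for convolution and for $\odot$. Both products preserve balanced kernels.*

*Proof.* For convolution, $1_E(\nu\nu')$ is a sum of 16 products $(1_{E_1}\nu)(1_{E_2}\nu')$. For $\odot$, each coset of $K$ is a union of four cosets $K_1h$. The restriction of $\nu\odot\nu'$ to $K_1h$ is a translate of the kernel $4\,\nu(\cdot\,h_0)\otimes\nu'(\cdot\,h_1)$ on $K\times K$. Its operator norm is at most $\|\nu\|_{(p)}\|\nu'\|_{(p)}/64$, and its mass is $1/64$ in the balanced case. The other claims are immediate. ∎

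### 2.2 A gauge on kernels

**Definition 2.3.** Let $S$ be balanced. The *gauge* $|\nu|_S=|\nu|_{S,p}\in[0,\infty]$ is the infimum of the $\lambda>0$ for which there is a kernel-valued polynomial $\Phi$ with
$$\Phi(0)=S,\qquad\lambda\Phi'(0)=\nu,\qquad\|\Phi(z)\|_{(p)}\le1\quad\text{for all complex }|z|\le1.$$

**Lemma 2.4.** *All base points below are balanced.*

1. *The gauge is subadditive and absolutely homogeneous, and $\|\nu\|_{(p)}\le|\nu|_S$.*
2. *If $|\nu|_S<1/2$, then $\|S+\nu\|_{(p)}\le1$.*
3. *If $\eta=\sum_{i<n}|S_{i+1}-S_i|_{S_i}\le1/8$, then the gauges at $S_0,\dots,S_n$ agree up to a factor $1+O(\eta)$, which is at most 2. In particular, $|S_n-S_0|_{S_0}\le2\eta$.*
4. *If $\star$ denotes convolution or $\odot$, then*
$$|\nu\star S'+S\star\nu'|_{S\star S'}\le\max(|\nu|_S,|\nu'|_{S'}),\qquad|\nu\star\nu'|_{S\star S'}\le|\nu|_S\,|\nu'|_{S'}.$$
5. *Let $2\le p_0\le p<\infty$. If $|S'-S|_{S,p_0}\le\eta$ and $\eta$ is small enough, then $|S'-S|_{S,p}\lesssim\eta^{p_0/p}$.*

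*Proof.* (1) Use convex combinations and rotations of polynomials, and Cauchy's estimate.

(2) Averaging $\Phi(e^{i\vartheta})$ against $1+\cos\vartheta$ gives $S+\Phi'(0)/2$. Conclude by convexity.

(3) Let $2|S'-S|_S<\eta'<1$. By (2), the kernels $S_\pm=S\pm(S'-S)/\eta'$ lie in the unit ball. Moreover,
$$S'=\eta'S_++(1-\eta')S,\qquad S=\frac{\eta'S_-+S'}{1+\eta'}.$$
Replacing $S$, respectively $S'$, by a polynomial on the right-hand sides gives
$$(1-\eta')|\nu|_{S'}\le|\nu|_S\le(1+\eta')|\nu|_{S'}.$$
Multiply these inequalities along the chain.

(4) Let $\Phi,\Psi$ be polynomials for $\nu,\nu'$. For the first bound, use $\Phi(z)\star\Psi(z)$. For the second, average $\Phi(e^{i\vartheta}z)\star\Psi(e^{-i\vartheta}z)$ over $\vartheta$. The result is a polynomial in $z^2$ with linear coefficient $\Phi'(0)\star\Psi'(0)$.

(5) Put
$$F(\zeta)=S+\Big(\frac12+\frac{\zeta+\zeta^{-1}}4\Big)(S'-S),\qquad R=\frac1{4\eta}.$$
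For $|\zeta|=1$, the kernel $F(\zeta)$ is balanced, so $\|F(\zeta)\|_{(\infty)}\le1$. For $|\zeta|=R$, (2) gives $\|F(\zeta)\|_{(p_0)}\le1$. Stein's interpolation theorem, applied on each coset, gives $\|F(\zeta)\|_{(p)}\le1$ for $|\zeta|=R^{p_0/p}$. The coefficient of $S'-S$ then describes an ellipse surrounding the disc $|z|\le R^{p_0/p}/8$. Conclude by convexity. ∎

For families indexed by $X^j$, put
$$\Lambda(S,\nu)=\frac d{dz}\Big|_{z=0}\bigodot_v(S_v+z\nu_v).$$

**Lemma 2.5.** *Let $\eta\le1/16$. Assume that for all $v$,*
$$|S'_v-S_v|_{S_v}\le\eta,\qquad|\nu_v|_{S_v}\le\lambda,\qquad|\nu'_v-\nu_v|_{S_v}\le\lambda\eta.$$
*Then, with absolute constants,*
$$\Big\|\bigodot S'_v-\bigodot S_v\Big\|_{(p)}\lesssim\eta,\qquad\|\Lambda(S,\nu)\|_{(p)}\lesssim\lambda,\qquad\|\Lambda(S',\nu')-\Lambda(S,\nu)\|_{(p)}\lesssim\lambda\eta.$$

*Proof.* By Lemmas 2.2 and 2.4(2), the polynomial
$$\bigodot_v\big(S_v+\zeta(S'_v-S_v)+z\nu_v+z\zeta(\nu'_v-\nu_v)\big)$$
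has norm at most 1 for $|\zeta|\le1/(8\eta)$ and $|z|\le1/(8\lambda)$. Apply Cauchy's estimates. ∎

## 3 Gradient estimates for the random walk

We write $|\cdot|_t$ for the gauge at $T_t$, and
$$\kappa_p(t)=|\partial T_t|_t=|T_t\partial|_t.$$
This function of $t$ is nonincreasing, by Lemma 2.4(4). In this section, $t$ is always large.

### 3.1 The case $p=2$

**Proposition 3.1.** *One has $\kappa_2(t)\lesssim t^{-1/2}$.*

*Proof.* By left invariance, $\|\nu\|_{(2)}\le1$ means that $\|16\nu f\|_{\ell^2(E)}\le\|f\|_2$ for every $f$ supported in $K$ and every coset $E$. Given such an $f$, put $u_1=16Wf$ and $u=W^{t-2}u_1$. Then $\|u_1\|_2^2\le16\|f\|_2^2$, and
$$16(T_t+z\partial T_t)f=Wu+z\,\partial Wu.$$

Since $W$ is balanced, Jensen's inequality gives $\|Wu\|_{\ell^2(E)}^2\le\|u\|_2^2/16$. By Lemma 2.1, $\|\theta u\|_2\lesssim\|\partial u\|_2$ for each fixed $\theta\in\mathcal I$. The same lemma shows that $\langle\partial Wu,Wu\rangle_{\ell^2(E)}$ is a combination of terms $\langle g\partial u,(1-k^{-1})Wu\rangle_{\ell^2(E)}$. Therefore
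$$\|Wu+z\partial Wu\|_{\ell^2(E)}^2\le\tfrac1{16}\|u\|_2^2+C(|z|+|z|^2)\|\partial u\|_2^2.$$

The spectral theorem gives
$$\|\partial u\|_2^2\le4\langle(I-W)u,u\rangle\le\frac2{t-2}\big(\|u_1\|_2^2-\|u\|_2^2\big).$$
So $\|T_t+z\partial T_t\|_{(2)}\le1$ when $|z|$ is at most a small multiple of $\sqrt t$. ∎

### 3.2 One step of renormalization

Our approximation of $T_{4t}$ is the balanced kernel $U_t=AT_t\odot T_t$. By (2.1),
$$BU_t=U_t,\qquad\partial U_t=\tfrac12\big(T_t\odot\partial T_t-\partial T_t\odot T_t\big).\tag{3.1}$$

In the next definition, $\theta,\theta'\in\mathcal I$, $g,h\in G$, and all linear combinations are finite and independent of $t$.

**Definition 3.2.** A family $(m_t)$ is *of order two* if it is a combination of families
$$\theta T_t\odot\theta'T_t,\qquad gLT_t\odot hT_t,\qquad hT_t\odot gLT_t.$$
It is a *remainder* if it is a combination of families
$$\theta m_t\ \ (m\text{ of order two}),\qquad gLT_t\odot\theta T_t,\qquad\theta T_t\odot gLT_t.$$

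**Lemma 3.3.** *The family $LU_t$ is of order two, and $W^4U_t-U_{t+1}$ is a remainder.*

*Proof.* Write $T=T_t$ and $\ell=LT\odot T$. Let $\equiv$ denote equality modulo remainders.

By (G2), there is $x\in H$ with $x_0=g$. Then $\ell\equiv x\ell=gLT\odot x_1T\equiv gLT\odot hT$. Applying $a$, we also get $hT\odot gLT\equiv\ell$.

Next, $\theta T\odot\theta'T\equiv0$. This follows from Lemma 2.1 and the identity
$$(1-k)g\partial T\odot\theta'T=(1-k^{[0]})\,(g\partial T\odot\theta'T).$$

Now $B(\partial T\odot T)=A\partial T\odot T=0$, so (3.1) gives
$$LU_t=-B\partial U_t=\tfrac12\,T\odot LT-\tfrac18\sum_{s\in V}(s_0-1)T\odot s_1\partial T.$$
This family is of order two, and $LU_t\equiv\ell/2$.

Since $W^4=B-10L$ modulo multiples of $L^2$, we get $W^4U_t-U_t\equiv-5\ell$. Finally, $T_{t+1}=T-JLT$ and $J$ has mass $5/2$. Hence $U_{t+1}-U_t\equiv-5\ell$ as well. ∎

**Proposition 3.4.** *Let $2\le p<\infty$ and $\delta=1/50$. For fixed $\theta\in\mathcal I$ and a fixed kernel $\chi$,*
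$$|\theta T_t|_t\lesssim t^{-1/2},\qquad|\chi LT_t|_t\lesssim t^{-1},\tag{3.2}$$
$$|T_t\odot T_t-T_{4t}|_{4t}\lesssim t^{-\delta},\qquad|\partial U_t-\partial T_{4t}|_{4t}\lesssim t^{-1/2-\delta}.\tag{3.3}$$

*Proof.* In Steps 1–4, we assume that $\kappa_p(t)\lesssim t^{-\rho}$ with $\rho=0.49$. Lemma 2.4(3) is used freely to change base points.

*Step 1: translations.* Let $S=BS$ be balanced, with $|g|\,|\partial S|_S\le1/8$. Follow a shortest word for $g$ and apply Lemma 2.4(3). This gives
$$|gS-S|_S\le2|g|\,|\partial S|_S,\qquad|g\nu|_S\le2|\nu|_S.\tag{3.4}$$
By transposition, the same holds for right translations when $S=T_t$.

Moreover, $LT_{t+t'}=\frac12(T_t\partial)(\partial T_{t'})$. Hence Lemma 2.4(4) gives
$$|\theta T_t|_t+|T_t\theta|_t\lesssim t^{-\rho},\qquad|\chi LT_t|_t\lesssim t^{-2\rho}.\tag{3.5}$$

In the gauge at $T_t\odot T_t$, or equivalently at $U_t$, the same lemma yields:

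- $U_t-T_t\odot T_t$ and $\partial U_t$ are $O(t^{-\rho})$;
- families of order two, such as $U_{t+1}-U_t$, are $O(t^{-2\rho})$;
- $gLT_t\odot\theta T_t$ and $\theta T_t\odot gLT_t$ are $O(t^{-3\rho})$.

*Step 2: comparison of $U_t$ and $T_{4t}$.* Let $n=\lfloor t^{1/4}\rfloor$, and put $S_i=T_{4i}U_{t-i}$ for $n\le i\le t-n$. With $j=t-i-1$,
$$S_{i+1}-S_i=T_{4i}(W^4U_j-U_{j+1}).$$
Lemma 3.3 and Step 1 give
$$|S_{i+1}-S_i|_{S_i}\lesssim i^{-\rho}j^{-2\rho}+j^{-3\rho}.$$
The sum of these bounds is $O(n^{1-3\rho})$.

The kernels $T_{4n}$ and $U_n$ are probabilities supported in a ball of radius $O(n)$, by (G4). So (3.4) and (3.5) give
$$|S_n-U_t|_{U_t}+|S_{t-n}-T_{4t}|_{4t}\lesssim nt^{-\rho}.$$
Altogether, $R_t=T_{4t}-U_t$ satisfies $|R_t|_{4t}\lesssim t^{-1/10}$. The first part of (3.3) follows.

*Step 3: comparison of the gradients.* We have $BR_t=R_t$, and $|LR_t|_{4t}\lesssim t^{-2\rho}$ by Lemma 3.3. For $n=\lfloor t^{9/10}\rfloor$, write
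$$\partial R_t=\partial T_nR_t+\sum_{i=0}^{n-1}\partial T_i\,JLR_t.$$
Since $nt^{-2\rho}\to0$, the gauges $|\cdot|_{4t+i}$ with $0\le i\le n$ are uniformly equivalent. Use Lemma 2.4(4) for large $i$, and (3.4) for bounded $i$. We obtain
$$|\partial R_t|_{4t}\lesssim n^{-\rho}t^{-1/10}+n^{1-\rho}t^{-2\rho}\lesssim t^{-0.52}.$$
This is the second part of (3.3).

*Step 4: the recursion.* By (3.1) and Lemma 2.4(4), $|\partial U_t|_{T_t\odot T_t}\le\kappa_p(t)/2$. Thus (3.3) gives
$$\sqrt{4t}\,\kappa_p(4t)\le(1+Ct^{-\delta})\sqrt t\,\kappa_p(t)+Ct^{-\delta}.$$
Iteration and monotonicity show that $\kappa_p(t)\lesssim t^{-1/2}$. Step 1 with $\rho=1/2$ now proves (3.2).

*Step 5: all exponents.* The assumption holds for $p=2$ by Proposition 3.1. Suppose that $\kappa_{p_0}(t)\lesssim t^{-1/2}$. Lemma 2.4(5), applied to $T_t$ and $aT_t$, gives $\kappa_p(t)\lesssim t^{-p_0/(2p)}$. So the assumption holds for $p_0\le p\le p_0/0.98$. Every finite $p$ is reached in finitely many steps. ∎

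### 3.3 Iteration along the tree

Let $\varepsilon(v)=\pm1$ according to whether the number of zeros in $v$ is even or odd. For $v\in X^j$, let $[\nu]_{v,t}$ be the $\odot$-product over $X^j$ with the factor $\nu$ at $v$ and $T_t$ at every other vertex.

**Proposition 3.5.** *Fix $2\le p<\infty$, a finite set $\mathcal C\subset G$ and a kernel $\chi$. For large $t$, uniformly in $j\ge0$:*

1. $\big\|T_{4^jt}-\bigodot_{v\in X^j}T_t\big\|_{p\to p}\lesssim t^{-\delta}$.
2. *If $\gamma\in G$ has all its level-$j$ sections in $\mathcal C$, then*
$$\Big\|\gamma\,\partial T_{4^jt}-2^{-j}\sum_{v\in X^j}\varepsilon(v\gamma)\,[\gamma_v\partial T_t]_{v,t}\Big\|_{p\to p}\lesssim2^{-j}t^{-1/2-\delta}.$$
3. *For all choices of signs, $\big\|\sum_{v\in X^j}\pm[\chi LT_t]_{v,t}\big\|_{p\to p}\lesssim t^{-1}$.*

*Proof.* Put $D_{j,t}=2^{-j}\sum_{v\in X^j}\varepsilon(v)[\partial T_t]_{v,t}$. Apply Lemma 2.5 with
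$$S_v=T_{4t},\qquad S'_v=T_t\odot T_t,\qquad\nu_v=\varepsilon(v)\partial T_{4t},\qquad\nu'_v=\varepsilon(v)\partial U_t.$$
By (3.1) and (3.3),
$$\Big\|\bigodot_{X^j}T_{4t}-\bigodot_{X^{j+1}}T_t\Big\|_{(p)}\lesssim t^{-\delta},\qquad\|D_{j,4t}-D_{j+1,t}\|_{(p)}\lesssim2^{-j}t^{-1/2-\delta}.$$
Summing over the levels gives (1), and (2) for $\gamma=1$.

For general $\gamma$, (2.1) shows that $\gamma D_{j,t}$ is the sum in (2), except that each unmarked factor is $\gamma_wT_t$. Lemma 2.5 and (3.2) replace these factors by $T_t$, at a cost $O(2^{-j}t^{-1})$. Claim (3) follows from the same two results. ∎

## 4 A martingale adapted to the tree

### 4.1 Construction

Fix a transversal $\Sigma$ of $K$ in $G$. Put $\mathcal G=\{1,a,b,c,d\}$ and $\mathcal B=\mathcal G\Sigma\mathcal G$. Fix a symmetric probability kernel $\alpha$ whose support generates $K$, with $\alpha(1)\ge1/2$.

Let $N$ be a large integer, depending only on these choices. In this section, $i$ and $j$ are nonnegative multiples of $N$.

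Let $Z$ be the set of elements of $K$ whose level-$N$ sections lie in $\Sigma$. It is a transversal of $K_N$ in $K$. Let $\pi$ be the uniform probability on $Z$.

**Lemma 4.1.** *Let $z$ have law $\pi$, and let $w\in X^N$. Then $wz$ and $z_w$ are independent. The first is uniform among the words with the same first letter as $w$, and the second is uniform on $\Sigma$.*

*Proof.* The group $G$ acts transitively on $X^N\times G/K$, and $K_N$ acts trivially. So $(w,K)z$ is uniform on a $K$-orbit.

The elements $d$ and $ada$ fix the word $0110$, with trivial section. The element $b$ does the same for $110$. The images of the point stabilizers in $G/K$ are conjugate, and $b$ is central there. Hence they all contain $\langle b,d,ada\rangle=H/K$. The $K$-orbits are therefore the two $H$-orbits, which are distinguished by the first letter. ∎

For a probability $\mu$ on $K$, let $\mu^{[v]}$ be its copy at $v$, and put $\mu^{(j)}=\prod_{v\in X^j}\mu^{[v]}$. Take independent random elements $\gamma^0,\xi^0,\xi^N,\dots$, where $\gamma^0$ is uniform on $\Sigma$ and $\xi^j\in K_j$ has law $\Xi_j=\alpha^{(j)}\pi^{(j)}$. Set
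$$\gamma^{j+N}=\xi^j\gamma^j,\qquad M_j=\text{the law of }\gamma^j.$$

For $s\in\operatorname{supp}\alpha$, $z\in Z$, $h\in\mathcal B$ and $w\in X^N$,
$$(szh)_w=s_w\,z_{ws}\,h_{wsz}.\tag{4.1}$$
By (G4), this element lies in $\mathcal B$ when $N$ is large. So all level-$j$ sections of $\gamma^j$ lie in $\mathcal B$. By Lemma 4.1, each of them is uniformly distributed modulo $K$.

Let $(\Omega,m)$ be the product of $G$, with its counting measure, and the probability space. Write $x$ for the coordinate in $G$, and set
$$x^j=x(\gamma^j)^{-1},\qquad\mathcal F_j=\sigma(x^j,\xi^j,\xi^{j+N},\dots).$$
Each $x^j$ is distributed as the counting measure, independently of all the random steps. The $\sigma$-algebras $\mathcal F_j$ decrease, and
$$\mathbb E[\phi(x)\mid\mathcal F_j]=M_j\phi(x^j).$$

### 4.2 A Khintchine inequality

**Lemma 4.2.** *Let $2\le p<\infty$. For all functions $Y_v:\mathcal B\to\mathbb R$,*
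$$\Big(\mathbb E\Big|\sum_{v\in X^j}\varepsilon(v\gamma^j)\,Y_v(\gamma^j_v)\Big|^p\Big)^{1/p}\lesssim\Big(\sum_{v\in X^j}\|Y_v\|_\infty^2\Big)^{1/2}.$$

*Proof.* Let $C_j$ be the best constant, so that $C_0\le1$. At level $j+N$, the sum equals
$$\sum_{v\in X^j}\varepsilon(v\gamma^j)\,F_v(\xi^j_v\gamma^j_v),\qquad\text{where}\quad F_v(g)=\sum_{w\in X^N}\varepsilon(wg)\,Y_{vw}(g_w).$$
Put $\lambda_v^2=\sum_w\|Y_{vw}\|_\infty^2$, so that $|F_v|\le2^{N/2}\lambda_v$. For $h\in\mathcal B$, put $Y'_v(h)=\mathbb EF_v(\xi^j_vh)$.

By (4.1) and Lemma 4.1, the contribution of $w$ to $Y'_v(h)$ is an average of
$$\varepsilon(yh)\,Y_{vw}(s_w\sigma h_y).$$
Here, given $s$, the word $y$ is uniform on one half of $X^N$, and $\sigma\in\Sigma$ is independent of $y$. If $h_y$ is replaced by 1, this average vanishes, because $\sum_y\varepsilon(yh)=0$. Since $h_y\ne1$ for at most $2|h|$ words $y$,
$$|Y'_v(h)|\le8|h|\,2^{-N}\sum_w\|Y_{vw}\|_\infty\le8|h|\,2^{-N/2}\lambda_v\le\lambda_v/2$$
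when $N$ is large.

Given $\gamma^j$, the variables $F_v(\xi^j_v\gamma^j_v)-Y'_v(\gamma^j_v)$ are independent, centered and $O(2^{N/2}\lambda_v)$. Hoeffding's inequality gives $C_{j+N}\le C(p,N)+C_j/2$. Hence $(C_j)$ is bounded. ∎

### 4.3 Smoothing and maximal estimates

**Lemma 4.3.** *For $1<r\le2$, there is $\delta_r>0$ such that*
$$\|(I-T_{4^l})M_j^*\|_{r\to r}\lesssim2^{-\delta_r(j-l)}\qquad\forall\,l\ge0.$$

*Proof.* By interpolation with $\ell^1$, we may take $r=2$. We may also assume that $j-l$ is large. Put
$$\mathcal E_i(f)=\sum_{v\in X^i}\langle(I-\alpha^{[v]})f,f\rangle.$$

*Step 1: two observations.*

(a) If $k\in K_i$ has level-$i$ sections of length at most $R$, then $\|(1-k)f\|_2\lesssim R\,\mathcal E_i(f)^{1/2}$. Indeed, writing the sections as words reduces this to sections in $\operatorname{supp}\alpha$. Their copies at distinct vertices are commuting unitaries of bounded order. For roots of unity of bounded order, $|1-\prod\lambda_v|^2\lesssim\sum|1-\lambda_v|^2$.

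(b) If $g$ has its level-$i$ sections in a fixed finite set, then $\mathcal E_i(g^{\pm1}f)\lesssim\mathcal E_i(f)$. This follows from $g^{-1}s^{[v]}g=(g_v^{-1}sg_v)^{[vg]}$. By convexity, it extends to averages of such $g$.

*Step 2: decay of the energy.* Let $s\in\operatorname{supp}\alpha$ and $z\in Z$. Write $zs^{-1}=kz'$ with $k\in K_N$ and $z'\in Z$. The map $z\mapsto z'$ is a bijection, so
$$\|(1-s)\pi^*f\|_2^2\le\mathbb E\|(1-k)f\|_2^2.$$
The level-$N$ sections of $k$ have length bounded independently of $N$. Moreover, $k_w=1$ unless $(s^{-1})_{wz}\ne1$. This happens for at most $2|s|$ words $w$, and for each $w$ with probability $O(2^{-N})$.

Together with (b), we get $\mathcal E_0(\Xi_0^*f)\le C2^{-N}\mathcal E_N(f)$, with $C$ independent of $N$. Apply this below each vertex of level $i$; the operators at the other vertices are commuting contractions. For large $N$,
$$\mathcal E_i(\Xi_i^*f)\le2^{-N/2}\mathcal E_{i+N}(f).$$

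We also have $\mathcal E_i(\Xi_i^*f)\lesssim\mathcal E_i(\alpha^{(i)}f)\le\|f\|_2^2$, because $\sum(1-\lambda_v)\prod\lambda_v^2\le1$ for $\lambda_v\in[0,1]$. Since $M_j^*=M_i^*\Xi_i^*\cdots\Xi_{j-N}^*$, it follows that for $i<j$,
$$\mathcal E_i(M_j^*f)\lesssim\mathcal E_i(\Xi_i^*\cdots\Xi^*_{j-N}f)\lesssim2^{-(j-i)/2}\|f\|_2^2.\tag{4.2}$$

*Step 3: almost invariance.* Let $g$ have level-$i$ sections of length at most $R$, where $R\ge1$. Factor out an element of $K_i$ so as to leave sections in $\Sigma$, and repeat at the levels $i-N,\dots,0$. This gives $g=k^ik^{i-N}\cdots k^0\sigma$, with $\sigma\in\Sigma$ and $k^{i'}\in K_{i'}$. The level-$i'$ sections of $k^{i'}$ have length $O(R)$.

The kernel $(1-\sigma)M_0^*$ has mass zero on each coset of $K$, so $\|(1-\sigma)M_0^*f\|_2^2\lesssim\mathcal E_0(f)$. Hence (a) and (4.2) give
$$\|(1-g)M_j^*\|_{2\to2}\lesssim R\,2^{-(j-i)/4}.$$

*Step 4: conclusion.* Write $l=i+n$. Average the last bound against $\bigodot_{X^i}T_{4^n}$ and use Proposition 3.5(1):
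$$\|(I-T_{4^l})M_j^*\|_{2\to2}\lesssim4^{-\delta n}+4^n2^{-(j-l)/4}.$$
The first term is absent when $i=0$. Choose $n=(j-l)/16+O(1)$ if $l\ge(j-l)/16$, and $n=l$ otherwise. ∎

For $j\ge N$ and $n\ge0$, put $M_{j,n}=(\alpha^{(j-N)})^nM_j$.

**Lemma 4.4.** *For fixed $n$ and $2\le r\le\infty$,*
$$\Big\|\sup_{j\ge N}|M_{j,n}\phi(x^j)|\Big\|_{L^r(\Omega)}\lesssim\|\phi\|_r.$$

*Proof.* The case $r=\infty$ is trivial, so it suffices to treat $r=2$. For $n=0$, this is Doob's inequality.

In general, let $h=\pi^{(j)}M_j\phi$, so that $M_{j+N}\phi=\alpha^{(j)}h$. Since $0\le\alpha^{(j)}\le I$,
$$\|(M_{j+N,n}-M_{j+N})\phi\|_2^2\le n^2\big(\|h\|_2^2-\|\alpha^{(j)}h\|_2^2\big)\le n^2\big(\|M_j\phi\|_2^2-\|M_{j+N}\phi\|_2^2\big).$$
The sum over $j$ is at most $n^2\|\phi\|_2^2$. ∎

## 5 Boundedness of the Riesz transform

Fix $4\le q<\infty$. Our first aim is the inequality
$$\|\partial f\|_q\lesssim\|L^{1/2}f\|_q\tag{5.1}$$
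for real, finitely supported functions $f=Bf$.

### 5.1 Littlewood–Paley decomposition

The operator $W$ is a symmetric Markov operator on $G/V$, nonnegative on $\ell^2$. Such an operator is analytic on $\ell^q$ [Bl], and for every $\beta>0$ it satisfies [LMX, ALM]
$$\Big\|\Big(\sum_{n\ge1}n^{2\beta-1}|W^{n-1}(I-W)^\beta h|^2\Big)^{1/2}\Big\|_q\lesssim\|h\|_q.\tag{5.2}$$

Let $i_0$ be a large integer, fixed in paragraph 5.3, and let $i_1\ge i_0$ be arbitrary. For integers $i_0\le i\le i_1$, put
$$\phi_i=(T_{4^i}-T_{7\cdot4^i})f,\qquad u_i=T_{4^i}\phi_i=(T_{2\cdot4^i}-T_{2\cdot4^{i+1}})f.$$
Put $\phi_i=u_i=0$ for other $i$. Set
$$u=\sum_iu_i,\qquad\mathcal S^2=\sum_i\big(4^{-i}|\phi_i|^2+4^{-i}|u_i|^2+4^i|Lu_i|^2\big),\qquad\omega_i=2^{-i}\|\phi_i\|_q.$$

The polynomial $1+z+z^2/2$ has no zero in the closed unit disc. So all real powers of $J$ are bounded on $\ell^q(G/V)$. Write $\phi_i$ and $u_i$ as sums of terms $W^n(I-W)f$, and recall that $I-W=JL$ on $G/V$. The Cauchy–Schwarz inequality and (5.2), with $\beta=1/2$ and $\beta=3/2$, give
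$$\Big(\sum_i\omega_i^q\Big)^{1/q}\le\|\mathcal S\|_q\lesssim\|L^{1/2}f\|_q.$$
By (3.2),
$$2^{-i}\|u_i\|_q+\|\partial u_i\|_q+2^i\|Lu_i\|_q\lesssim\omega_i.$$

As $i_1\to\infty$, $u$ tends pointwise to $T_{2\cdot4^{i_0}}f$. Also, $\|f-T_{2\cdot4^{i_0}}f\|_q\lesssim\|L^{1/2}f\|_q$. So (5.1) will follow from the bound, uniform in $i_1$,
$$\|\partial u\|_q\lesssim\|\mathcal S\|_q.\tag{5.3}$$

From now on, $j$ runs over the nonnegative multiples of $N$. We split $u$ as $u^{<j}+u^{\ge j}$, where $u^{<j}=\sum_{i<j+i_0}u_i$.

### 5.2 The high frequencies

**Proposition 5.1.** *For fixed $n\ge0$,*
$$\Big\|\sup_{j\ge N}M_{j,n}\big(|\partial u^{<j}|^2+|\partial u^{<j-N}|^2\big)(x^j)\Big\|_{L^{q/2}(\Omega)}\lesssim\|\mathcal S\|_q^2.$$

*Proof.* The two terms are treated in the same way, so we consider the first. Let $r=(q/2)'$. Test the supremum against nonnegative functions on $\Omega$, one for each $j$, whose sum has $L^r$ norm at most 1. Condition the $j$-th function on $x^j$ and apply $(\alpha^{(j-N)})^n$. This gives a function $\psi_j\ge0$ on $G$.

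With $\Psi_j=M_j^*\psi_j$, we have to bound $\sum_j\langle\Psi_j,|\partial u^{<j}|^2\rangle$. We know that
$$\sum_j\|\psi_j\|_r^r\le1,\qquad\Big\|\sum_j\Psi_j\Big\|_r\lesssim1,$$
the second inequality being the dual form of Lemma 4.4.

Fix $i\le k<j+i_0$. Let $l=\lfloor(i+j)/2\rfloor$ and $\Psi'=T_{4^l}\Psi_j$. Lemma 4.3 and (3.2) give
$$\|\Psi_j-\Psi'\|_r+2^i\|\partial\Psi'\|_r\lesssim2^{-\delta'(j-i)}\|\psi_j\|_r$$
for some $\delta'>0$. Since $\Psi'u_i$ and $u_k$ are $V$-invariant, summation by parts gives
$$\langle\Psi',\partial u_i\,\partial u_k\rangle=2\langle\Psi',u_i\,Lu_k\rangle-\langle\partial\Psi',(au_i)\,\partial u_k\rangle.$$
By Hölder's inequality,
$$|\langle\Psi_j,\partial u_i\,\partial u_k\rangle|\le2\langle\Psi_j,|u_i|\,|Lu_k|\rangle+C\,2^{-\delta'(j-i)}\|\psi_j\|_r\,\omega_i\omega_k.$$

Since $\sum_{i\le k}|u_i||Lu_k|\lesssim\mathcal S^2$, the first terms add up to $O(\|\mathcal S\|_q^2)$. For the second terms, fix $j-i$ and $j-k$, and apply Hölder's inequality in $j$ with exponents $r,q,q$. The remaining sum converges thanks to the factor $2^{-\delta'(j-i)}$. ∎

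### 5.3 The low frequencies

The level-$j$ sections of $\gamma^{j+N}$ lie in the finite set $\mathcal B'=(\operatorname{supp}\alpha)Z\mathcal B$. For each $h\in\mathcal B'$, use Lemma 2.1 to write $h\partial B$ as a combination of kernels $(1-k)g\partial B$ and $\chi L$. Only finitely many pairs $(k,g)$ and kernels $\chi$ occur.

Fix $n$ so large that $g,kg\in(\operatorname{supp}\alpha^n)h'$ for all these pairs and all $h'\in\mathcal B'\cap Kg$. Then fix $i_0$ so that Proposition 3.5 applies for $t\ge4^{i_0}$, with $p=q$, $\mathcal C=(\operatorname{supp}\alpha^n)\mathcal B'$ and these kernels $\chi$.

For $v\in X^j$ and a kernel $\theta$, define functions on $G$ by
$$Y_v[\theta]=2^{-j}\sum_{i\ge j+i_0}[\theta T_{4^{i-j}}]_{v,4^{i-j}}\,\phi_i,\qquad\Theta_j^2=\sum_{v\in X^j}\max_{h\in\mathcal B'}|Y_v[h\partial]|^2.$$
Put $\omega_j^*=\sum_{i\ge j}4^{-\delta(i-j)}\omega_i$, so that $\sum_j(\omega_j^*)^q\lesssim\|\mathcal S\|_q^q$.

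If $\gamma$ has its level-$j$ sections in $\mathcal C$, Proposition 3.5(2) gives
$$\partial u^{\ge j}(y\gamma)=\sum_{v\in X^j}\varepsilon(v\gamma)\,Y_v[\gamma_v\partial](y)+e_j(y,\gamma),\qquad\|e_j(\cdot,\gamma)\|_q\lesssim\omega_j^*.\tag{5.4}$$
Averaging Proposition 3.5(3) over the signs gives
$$\Big\|\Big(\sum_{v\in X^j}|Y_v[\chi L]|^2\Big)^{1/2}\Big\|_q\lesssim\omega_j^*.\tag{5.5}$$

**Proposition 5.2.** *The function $\Theta^*=\sup_j\Theta_j(x^{j+N})$ satisfies*
$$\|\Theta^*\|_{L^q(\Omega)}\lesssim\|\partial u\|_q+\|\mathcal S\|_q.$$

*Proof.* Let $\xi$ have law $(\alpha^{(j)})^n$ and be independent of $\gamma^{j+N}$. Then $\gamma=\xi\gamma^{j+N}$ has law $M_{j+N,n}$.

Given $\gamma^{j+N}$, the summands in (5.4) are independent, so their variances add. For each pair $(k,g)$, the section $\gamma^{j+N}_v$ lies in $Kg$ with probability $1/16$. On this event, $\gamma_v$ takes each of the values $g$ and $kg$ with conditional probability bounded below. Therefore
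$$\sum_v\sum_{(k,g)}\big|Y_v[(1-k)g\partial]\big|^2\lesssim\mathbb E\Big|\sum_v\varepsilon(v\gamma)Y_v[\gamma_v\partial]\Big|^2.$$

The chosen decompositions of $h\partial B$ and (5.4) now give, pointwise on $G$,
$$\Theta_j^2\lesssim M_{j+N,n}\big(|\partial u|^2+|\partial u^{<j}|^2\big)+\mathbb E|e_j(\cdot,\gamma)|^2+\sum_\chi\sum_v|Y_v[\chi L]|^2.$$
The first term is controlled by Lemma 4.4 and Proposition 5.1. For the other two, bound the supremum over $j$ by an $\ell^{q/2}$ sum and use (5.4) and (5.5). ∎

### 5.4 The good-$\lambda$ inequality

*Proof of (5.3).* Since $x=x^{j+N}\gamma^{j+N}$, formula (5.4) reads, on $\Omega$,
$$\partial u(x)=\partial u^{<j}(x)+F_j+e_j(x^{j+N},\gamma^{j+N}),$$
where
$$F_j=\sum_{v\in X^j}\varepsilon(v\gamma^j)\,Y_v[\xi^j_v\gamma^j_v\partial](x^{j+N}).$$
Given $\mathcal F_j$, the variables $\xi^j$ and $x^{j+N}$ are fixed, while $\gamma^j$ keeps its law. Lemma 4.2 therefore gives
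$$\mathbb E\big[|F_j|^{2q}\mid\mathcal F_j\big]\lesssim\Theta_j(x^{j+N})^{2q}.\tag{5.6}$$

Put
$$H_j^2=\mathbb E\big[|\partial u^{<j}(x)|^2\mid\mathcal F_j\big],\qquad D=\sup_j\big(H_j+|e_j(x^{j+N},\gamma^{j+N})|\big).$$
Proposition 5.1 and (5.4) give $\|D\|_q\lesssim\|\mathcal S\|_q$.

Let $\lambda>0$, $R\ge1$ and $0<\eta\le1$. Define $\tau$ as the smallest $j$ such that $\Theta_{j'}(x^{j'+N})\le\lambda$ for all $j'\ge j$. It is finite, since $\Theta_j=0$ for large $j$.

For $j\ge N$, the sets $\{\tau=j\}$ belong to $\mathcal F_j$ and partition $\{\Theta^*>\lambda\}$. By (5.6) and the conditional Chebyshev inequality,
$$m\{\tau=j,\ |F_j|>R\lambda\}\le CR^{-2q}\,m\{\tau=j\},$$
$$m\{\tau=j,\ H_j\le\eta\lambda,\ |\partial u^{<j}(x)|>\lambda\}\le\eta^2\,m\{\tau=j\}.$$
On $\{\tau=0\}$, we have $u^{<0}=0$ and $|F_0|\le\lambda$. Summing over $j$,
$$m\{|\partial u(x)|>(R+2)\lambda\}\le(CR^{-2q}+\eta^2)\,m\{\Theta^*>\lambda\}+m\{D>\eta\lambda\}.$$

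Integrate against $\lambda^{q-1}d\lambda$ and use Proposition 5.2:
$$\|\partial u\|_q^q\le C(R^{-q}+R^q\eta^2)\|\partial u\|_q^q+C(R,\eta)\|\mathcal S\|_q^q.$$
The left-hand side is finite, because $u$ has finite support. Choosing $R$ large and then $\eta$ small proves (5.3), hence (5.1). ∎

### 5.5 Proof of Theorem 1.1 and Corollary 1.2

*Proof of Theorem 1.1.* We have $\Delta=\frac12(I-A)+(I-B)$. Put $\Delta'=\frac32I-\Delta\ge0$. Since $A$ and $B$ are projections, the operator $2\Delta\Delta'=(A-B)^2$ commutes with $B$, and $4\Delta\Delta'B=L$. The spectral theorem gives
$$L^{1/2}B=2B\Delta'^{1/2}\Delta^{1/2},\qquad B\Delta'^{1/2}=\big(\tfrac32+L^{1/2}\big)^{-1/2}\big(B\Delta'+\tfrac12L^{1/2}B\big).$$
The second identity comes from $\sqrt\mu=(\mu+\sqrt{\lambda\mu})/(\sqrt\lambda+\sqrt\mu)$ with $\lambda+\mu=3/2$.

On $G/V$, the binomial series shows that $I-L^{1/2}$ is a symmetric Markov operator. Hence $B\Delta'^{1/2}$ is bounded on $\ell^q$. For finitely supported $f$, (5.1) then yields
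$$\|\partial Bf\|_q\lesssim\|\Delta^{1/2}f\|_q.$$

Next, $(I-B)f=\Delta f-\frac12(I-A)f$ and $\|I-A\|_{q\to q}\le1$. It follows that
$$\|(I-B)f\|_q\le2\|\Delta f\|_q+\|(I-A)Bf\|_q\lesssim\|\Delta^{1/2}f\|_q.$$
These two estimates give $\|\nabla f\|_q\lesssim\|\Delta^{1/2}f\|_q$, and by density this holds for all $f\in\ell^q$.

Apply it to $f=(\eta+\Delta^{1/2})^{-1}h$ and let $\eta\to0$. The Riesz transform is thus bounded on $\ell^q$ for every $4\le q<\infty$. Interpolation with $\ell^2$ covers $2\le p<\infty$, and [Wa] covers $1<p<2$.

Finally, the reverse inequality follows by duality from
$$|\langle\Delta^{1/2}f,h\rangle|\le\|\nabla f\|_p\,\|\nabla\Delta^{-1/2}h\|_{p'}.\qquad∎$$

*Proof of Corollary 1.2.* For a generator $s$ and $\eta>0$, the operator $R_{s,\eta}=(s-1)(\eta+\Delta^{1/2})^{-1}$ is given by a summable function on $G$. By Theorem 1.1, it and its transpose are bounded on $\ell^p(G)$, uniformly in $\eta$. Since $G$ is amenable [Gr], the transference theorem [CW] gives the same bounds on $L^p$ of any measure-preserving action. Use the identities
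$$(s-1)f=R_{s,\eta}(\eta+\Delta^{1/2})f,\qquad\Delta(\eta+\Delta^{1/2})^{-1}f=\frac18\sum_sR_{s,\eta}^*(s-1)f.$$
The operator $\Delta(\eta+\Delta^{1/2})^{-1}$ differs from $\Delta^{1/2}$ by at most $2\eta$ in norm. Letting $\eta\to0$ gives both inequalities. ∎
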